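\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HC}{\mathcal{H}^{\sigma}_{\infty}}
\newcommand{\hd}{\dim_{\textup{H}}}
\newcommand{\pd}{\dim_{\textup{P}}}
\newcommand{\ubd}{\overline{\dim}_{\textup{B}}}
\newcommand{\lbd}{\underline{\dim}_{\textup{B}}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title{Dimensions of images under log-concave processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Hausdorff, packing and box dimensions of the image of an arbitrary compact set under an arbitrary continuous real-valued process with a log-concave law. Each is almost surely constant and is given by a deterministic covering formula, in which the size of a covering set is the expected oscillation of the process over it. No independence, symmetry, stationarity or modulus of continuity is assumed. The lower bounds combine a Frostman measure, obtained by duality, with an analysis of the record values of the process along a random sample from that measure. As applications we obtain a comparison principle, and processes with a common covariance whose images have every dimension between $1/2$ and $1$. Without log-concavity the formula for Hausdorff dimension fails, even for series with independent sub-Gaussian coefficients of bounded density.
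\end{abstract}

\maketitle

\section{Introduction}

Given a random continuous function $X$ on a compact set $T$, what is the dimension of $X(T)$? The classical approach uses the pseudometric
$$
\rho(t,u)=\E|X(t)-X(u)|.
$$
An energy estimate gives the lower bound $\min\{1,\hd(T,\rho)\}$ for the Hausdorff dimension. A matching upper bound follows if the paths are H\"older continuous with respect to $\rho$ of every order less than one. This settles fractional Brownian motion and many other Gaussian fields \cite{adler,kahane}. Packing and box dimensions may be treated likewise with the dimension profiles of Falconer and Howroyd \cite{faho}, see \cite{xiao,falcap}, and the method also applies to particular non-Gaussian series \cite{hunt,llz}.

Without the H\"older property the two bounds separate. Hakiki and Viens \cite{hv} extended the classical formula to a large class of irregular Gaussian processes, but obtained bounds that do not match for processes of logarithmic regularity. The same difficulty arises for random linear maps on compact subsets of infinite-dimensional spaces, where Ott, Hunt and Kaloshin \cite{ohk} bound the dimension of the image in terms of a thickness exponent. The underlying problem is to find the dimension of the image when no regularity beyond continuity is available.

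We solve this problem for every real-valued process with a log-concave law, in the sense of Borell \cite{borell}. This class contains series $\sum\xi_kf_k$ with independent uniform or exponential coefficients, the Besov priors of \cite{lss}, and the random functionals of Hunt and Kaloshin \cite{hk}. It also contains Gaussian processes with arbitrary continuous drift. It is closed under conditioning on convex sets and reweighting by convex potentials, so its members need not be built from independent variables in any linear way. The answer is that the $\rho$-diameter of a set $U$ should be replaced by
$$
w(U)=\E\sup_{t,u\in U}|X(t)-X(u)|.
$$
This can change the value of the dimension, which turns out not to be a function of the mean and covariance. To our knowledge it was not even known that the dimension is almost surely constant for a general log-concave process.

The upper bounds are immediate. For the lower bounds, the difficulty comes from sets $U$ with $w(U)$ far larger than their $\rho$-diameter. The bulk of a fixed measure on such a set is mapped into a short interval, and the rest of the image comes from rare, path-dependent points. We reach those points as the records of $X$ along an independent sample. The event that one point beats the others by a margin $x$ is convex, and its probability is a log-concave function of $x$. We use this to show that the record values neither leave large gaps nor cluster. The argument needs no concentration inequality and no chaining description of $w$.

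Several ingredients are borrowed. The Frostman measure comes from duality with weighted covers, as in Howroyd \cite{howroyd}, and choosing one measure for each scale to study box dimension is the strategy of Falconer \cite{falcap}. The doubly exponential sequence of levels in Section \ref{coversec} is familiar from generic chaining \cite{talagrand}. The non-clustering estimate is related in spirit to Nazarov's bound on the Gaussian surface area of a polyhedron \cite{nazarov}.

\section{Setting and Preliminaries}\label{setting}

Throughout, $T$ is a non-empty compact metric space and $X$ is a random element of $C(T,\R)$. We say $X$ is \emph{log-concave} if each of its finite-dimensional distributions $m$ satisfies
$$
m(\theta K+(1-\theta)K')\geq m(K)^\theta m(K')^{1-\theta}
$$
for all non-empty compact $K,K'$ and $0<\theta<1$. The process need not be centred, and degenerate distributions are allowed.

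We write $|V|$ for the diameter of $V\subset\R$ and $\mathcal{L}$ for Lebesgue measure. If $V$ is an interval, then $kV$ is the concentric interval of length $k|V|$. A number is \emph{dyadic} if it is an integer power of $2$. The \emph{width} of $U\subset T$ is $w(U)=\E|X(U)|$, and $B(t,r)$ denotes a closed ball for the pseudometric $\rho(t,u)=w(\{t,u\})$. Apart from the definition, we use two facts about log-concave laws.

\begin{lemma}\label{facts}
Let $X$ be log-concave, $D\subset T\times T$ be non-empty and $Z=\sup_{(t,u)\in D}|X(t)-X(u)|$. Then $\E Z<\infty$. If $\E Z>0$, then
\begin{equation}\label{tail}
\PP(Z>x\,\E Z)\leq Ce^{-cx}
\end{equation}
and
\begin{equation}\label{small}
\PP(Z\leq x\,\E Z)\leq Cx
\end{equation}
for all $x>0$, where $C,c>0$ are absolute constants.
\end{lemma}

For finite $D$, the variable $Z$ is a seminorm of a log-concave vector. In that case (\ref{tail}) is Borell's lemma \cite{borell} and (\ref{small}) is due to Lata\l a \cite{latala}, see also Gu\'edon \cite{guedon}. The general case follows by monotone approximation, since $Z$ is finite and the paths are continuous. By dominated convergence, $\rho$ is continuous, and the width of the $\varepsilon$-neighbourhood of $U$ in $T$ tends to $w(U)$ as $\varepsilon\to0$.

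We now define the deterministic quantities in our formulae. Let
$$
\hd^w T=\inf\Big\{s>0:\ \inf\sum_i w(U_i)^s=0\Big\}
\qquad\textnormal{and}\qquad
S_\delta(T)=\inf\sum_i\Big(1+\frac{w(U_i)}{\delta}\Big),
$$
where the unlabelled infima are over finite or countable covers $\{U_i\}$ of $T$, and $\inf\emptyset=\infty$. Put
$$
\lbd^w T=\liminf_{\delta\to0}\frac{\log S_\delta(T)}{-\log\delta},\qquad
\ubd^w T=\limsup_{\delta\to0}\frac{\log S_\delta(T)}{-\log\delta}
$$
and
$$
\pd^w T=\inf\Big\{\sup_i\ubd^w T_i:\ T=\bigcup_{i=1}^\infty T_i,\ T_i\textnormal{ compact}\Big\}.
$$

The first step is a Frostman lemma for $w$. The usual passage from weighted covers to genuine ones needs an extra argument, because a union of many overlapping sets of small width may have large width.

\begin{lemma}\label{dual}
Let $X$ be log-concave, $b_k\in(0,\infty]$ and $N_k=2k^2/b_k$ for $k\geq1$. At least one of the following holds.
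\begin{enumerate}[(i)]
\item There is a Borel probability measure $\mu$ on $T$ with $\mu(U)\leq b_k$ whenever $U$ is Borel and $w(U)<2^{-k}$.
\item There is a finite cover of $T$ consisting, for each $k$, of at most $N_k$ sets of width at most $C2^{-k}\log(2N_k)$, where $C$ is an absolute constant.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to check (i) for open sets $U$, and each of these constraints is weak-$*$ closed. So if (i) fails, finitely many constraints $(U_i,k_i)$ are already incompatible. By the minimax theorem there are $p_i\geq0$ with $\sum p_i=1$ and $\sum p_ib_{k_i}^{-1}1_{U_i}\geq1$ on $T$. Put $c_i=2k_i^2p_i/b_{k_i}$. Since $\sum 1/(2k^2)<1$, the sets
$$
T_k=\Big\{t:\sum_{k_i=k}c_i1_{U_i}(t)\geq1\Big\}
$$
cover $T$. Fix $k$ and consider only indices with $k_i=k$, so that $\sum c_i\leq N_k$. A subset of $T_k$ that meets each $U_i$ at most once has at most $N_k$ points. Taking a maximal such subset, we cover $T_k$ by at most $N_k$ sets of the form $V=T_k\cap B(u,2^{-k})$.

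If $U_i$ meets $V$, then $Z_i=\sup_{t\in U_i}|X(t)-X(u)|$ has mean at most $2^{1-k}$. By (\ref{tail}), $\E\exp(c2^kZ_i)\leq2$ for a small absolute constant $c$. The definition of $T_k$ gives
$$
\E\exp\Big(c2^k\sup_{t\in V}|X(t)-X(u)|\Big)\leq\sum_{U_i\cap V\neq\emptyset}c_i\,\E\exp(c2^kZ_i)\leq2N_k,
$$
and Jensen's inequality yields the bound on $w(V)$.
\end{proof}

For $0<\sigma<1$, the Hausdorff content $\HC(E)$ of $E\subset\R$ is the infimum of $\sum|V_j|^\sigma$ over countable covers of $E$ by intervals. It is continuous along decreasing sequences of compact sets. The last lemma of this section converts a cover of a set into a cover of the intervals in which that set is large.

\begin{lemma}\label{enclose}
Let $\mathcal{I}$ be a family of non-degenerate compact intervals of bounded length, with $\HC(E\cap I)\geq c|I|^\sigma$ for each $I\in\mathcal{I}$, where $c>0$. Suppose the intervals $V_j$ cover $E\cap\bigcup\mathcal{I}$. Then there are countably many $I_k\in\mathcal{I}$ with $\sum|I_k|^\sigma\leq c^{-1}\sum|V_j|^\sigma$ such that each $I\in\mathcal{I}$ is contained in some $3V_j$ or some $15I_k$.
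\end{lemma}

\begin{proof}
If $I$ meets some $V_j$ with $|V_j|\geq|I|$, then $I\subset3V_j$. For the remaining $I$, every $V_j$ meeting $I$ lies in $3I$, so $c|I|^\sigma\leq\sum_{V_j\subset3I}|V_j|^\sigma$. Apply the $5r$-covering lemma to these intervals $3I$.
\end{proof}

\section{Statement and Discussion of Results}

All of our lower bounds come from the following estimate. Its constants do not depend on the process or on the index set.

\begin{theorem}\label{content}
Let $0<\sigma<s\leq1$. There are $C,\tau>0$, depending only on $\sigma$ and $s$, with the following property. If $X$ is log-concave and $\mu$ is a probability measure on $T$ such that
\begin{equation}\label{frostman}
\mu(U)\leq w(U)^s
\end{equation}
for all Borel $U\subset T$, then
$$
\PP\big(\HC(X(T))\leq\varepsilon\big)\leq C\varepsilon^\tau
$$
for all $\varepsilon>0$.
\end{theorem}

Condition (\ref{frostman}) does not give $\mu$ finite energy with respect to $\rho$, so the usual energy method is not enough. Combining Theorem \ref{content} with Lemma \ref{dual} gives the main result.

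\begin{theorem}\label{main}
If $X$ is log-concave, then
$$
\hd X(T)=\min\{1,\hd^wT\}
$$
almost surely.
\end{theorem}

Since Theorem \ref{content} is uniform and allows a drift, it may also be applied at each scale to a thickened copy of $X$. This determines the other dimensions.

\begin{theorem}\label{box}
If $X$ is log-concave, then
$$
\lbd X(T)=\lbd^wT,\qquad\ubd X(T)=\ubd^wT\qquad\textnormal{and}\qquad\pd X(T)=\pd^wT
$$
almost surely.
\end{theorem}

The restriction of a log-concave process is log-concave, so both theorems apply to every compact subset of $T$.

\subsection{Observations and Applications}
The statements in this subsection are proved in Section \ref{corsec}. The first turns any comparison between expected suprema into a comparison between dimensions.

\begin{cor}\label{compare}
Let $X$ and $X'$ be log-concave processes on $T$. Suppose there is a constant $C$ with $\E|X(U)|\leq C\,\E|X'(U)|$ for all finite $U\subset T$. Then $\dim X(T)\leq\dim X'(T)$ almost surely, for each of the four dimensions above. In particular, this holds if $X$ is symmetric and $X'=X+f$ with $f\in C(T,\R)$.
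\end{cor}

Next we show that the dimension depends on the shape of the distribution, and not only on its first two moments. Let $P_0=1$ and $P_k=2^{P_{k-1}}P_{k-1}$, and let $T=\prod_{k\geq1}\{1,\dots,2^{P_{k-1}}\}$. Thus $T$ has $P_k$ cylinders of level $k$. Given independent variables $\xi_v$ indexed by the cylinders, set
\begin{equation}\label{series}
X(t)=\sum_{k=1}^\infty P_{k-1}^{-2}\,\xi_{t|k},
\end{equation}
where $t|k$ is the cylinder of level $k$ containing $t$.

\begin{cor}\label{example}
Let $1\leq p\leq\infty$. Suppose the $\xi_v$ have density proportional to $\exp(-|x/b|^p)$, or are uniform on $[-b,b]$ if $p=\infty$, with $b$ chosen to make the variance one. Then $(\ref{series})$ converges uniformly and
$$
\hd X(T)=\frac{1}{2-1/p}
$$
almost surely.
\end{cor}

Thus uniform, Gaussian and two-sided exponential coefficients give dimensions $1/2$, $2/3$ and $1$, with the same covariance. The same series shows that log-concavity cannot be replaced by light tails and bounded densities.

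\begin{prop}\label{counter}
Suppose each $\xi_v$ of level $k$ is standard Gaussian with probability $P_k^{-1/2}$, and uniform on $[-1,1]$ otherwise. Then $(\ref{series})$ defines a continuous process with $\hd^wT=2/3$, but $\hd X(T)\leq1/2$ almost surely.
\end{prop}

Our method uses the order on $\R$, and it leaves the following question open.

\begin{question}
If $X_1,\dots,X_d$ are independent copies of a log-concave process, is the Hausdorff dimension of $(X_1,\dots,X_d)(T)$ almost surely $\min\{d,\hd^wT\}$?
\end{question}

\section{Proof of Theorem \ref{content}}

Since $\mu$ is a probability measure, (\ref{frostman}) persists when $s$ is decreased, so we may assume $s<1$. Define, in order,
$$
\beta=\frac{\sigma+s}{2},\qquad\kappa=\frac{1-\beta/s}{2},\qquad\gamma=\frac{(1-\sigma)^2}{6},\qquad\eta=\frac{\kappa\gamma}{20},
$$
$$
A=\frac{32}{\eta(1-\beta)(\beta-\sigma)},\qquad c_1=\frac{1}{24A^2},\qquad c_0=\Big(\frac{c_1}{5000}\Big)^\sigma.
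$$
In this section, constants $C$ and those implied by $\lesssim$ depend only on $\sigma$ and $s$.

\subsection{Reduction to heavy balls}
Fix $\zeta>0$ and let $E$ be the closed $\zeta$-neighbourhood of $X(T)$. For $t\in T$ and dyadic $r\leq1$, put
$$
I(t,r)=[X(t)-10r^{1-\kappa},\,X(t)+10r^{1-\kappa}].
$$
Call the pair $(t,r)$ \emph{terminal} if $\mu(B(t,r))\geq r^\beta$ or $10r^{1-\kappa}\leq\zeta$. This is a deterministic condition. Say the pair \emph{fails} if
$$
\HC(E\cap I(t,r))<c_0r^{(1-\kappa)\sigma}.
$$
This is a Borel condition on $t$ and the path, since content is upper semicontinuous on compact sets.

\begin{prop}\label{heavy}
There is $r_0>0$, depending only on $\sigma$ and $s$, such that every terminal pair $(t,r)$ with $r\leq r_0$ fails with probability at most $r^\eta$.
\end{prop}

Given a dyadic $r_*\leq1$, the \emph{stopping radius} $r(t)$ is the largest dyadic $r\leq r_*$ for which $(t,r)$ is terminal. For $z\geq r(t)$, the estimate (\ref{small}) gives
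\begin{equation}\label{light}
\E\,\mu\{u:|X(u)-X(t)|\leq z\}\lesssim\int\min\Big\{1,\frac{z}{\rho(t,u)}\Big\}\,d\mu(u)\lesssim z^\beta+\frac{z}{r_*}.
\end{equation}
The last inequality follows by summing over dyadic annuli, since $\mu(B(t,r'))<(r')^\beta$ for all dyadic $r'\in(z,r_*]$.

We first deduce Theorem \ref{content} from Proposition \ref{heavy}. Take a dyadic $r_*\leq r_0$. Call $t$ bad if $(t,r(t))$ fails, or if
$$
\mu\{u:|X(u)-X(t)|\leq z\}>r_*^{-2}z^\sigma
$$
for some dyadic $z\in[r(t),1]$. By the proposition, (\ref{light}) and Markov's inequality, each $t$ is bad with probability $\lesssim r_*^\eta$. Hence, with probability at least $1-Cr_*^\eta$, the bad points have measure at most $1/2$. For every interval $V$,
$$
\mu\{t\textnormal{ not bad}:I(t,r(t))\subset V\}\leq r_*^{-2}(2|V|)^\sigma.
$$
On this event, Lemma \ref{enclose} therefore gives $\HC(E)\gtrsim r_*^2$. The constants do not depend on $\zeta$, so letting $\zeta\to0$ gives $\HC(X(T))\gtrsim r_*^2$ with probability at least $1-Cr_*^\eta$. This is Theorem \ref{content} with $\tau=\eta/2$.

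\subsection{Exposed sets}
We prove Proposition \ref{heavy} by induction on the dyadic number $r$. If $10r^{1-\kappa}\leq\zeta$, then $I(t,r)\subset E$ and the pair never fails. So fix $(t_0,r)$ with $r\leq r_0$ and $\mu(B(t_0,r))\geq r^\beta$, and assume the conclusion for all smaller dyadic radii. We take $r_0$ sufficiently small, in terms of $\sigma$ and $s$ only, without further comment.

Write $B=B(t_0,r)$, $R=r^{1-\kappa}$ and $\lambda=\mu|_B/\mu(B)$. Fix a sign and rescale the line by $x\mapsto\pm(x-X(t_0))/R$. Let $Y$ and $E'$ be the images of $X$ and $E$. Then $Y$ is log-concave, $\E|Y(t)|\leq r^\kappa$ on $B$, and $(t_0,r)$ fails exactly when $\HC(E'\cap[-10,10])<c_0$. In that case there is a \emph{cheap cover}, by which we mean a cover of $E'\cap[-10,10]$ by intervals $V_j$ with $\sum|V_j|^\sigma\leq c_0$. To a cheap cover we associate $W=\bigcup9V_j$, and note that
\begin{equation}\label{Wsmall}
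\mathcal{L}(W)\leq9c_0^{1/\sigma}<c_1/450.
\end{equation}

For Borel $G\subset B$ and $y>0$, define the random tail function and quantile
$$
F_G(x)=\lambda\{u\in G:Y(u)>x\},\qquad q_G(y)=\inf\{x:F_G(x)\leq e^{-y}\}\in[-\infty,\infty).
$$
The quantile is non-decreasing in both $G$ and $y$. Each set $B(t,0)$ has width zero, so it is $\mu$-null. By (\ref{small}) and Fubini's theorem, the image of $\lambda$ under $Y$ almost surely has no atoms. Hence all the $F_G$ are continuous, and $F_G\circ Y$ maps $\lambda|_G$ to Lebesgue measure on $[0,\lambda(G)]$.

Say that $G$ is \emph{$(y,a)$-exposed} if
\begin{equation}\label{exposed}
\PP\big(Y(t)>q_G(y)+a\big)>e^{-2Ay}\qquad\textnormal{for all }t\in G.
\end{equation}
This property passes to Borel subsets. The next lemma shows that these very rare events force the typical image to be large throughout an interval of length comparable to $a$.

\begin{lemma}\label{window}
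Let $y\geq r^{-\kappa/5}$ and $y^{-\gamma/4}\leq a\leq1$, and let $\widetilde G$ be $(y,a)$-exposed with $\lambda(\widetilde G)\geq1/y$. There is a deterministic Borel set $G\subset\widetilde G$ with $\lambda(\widetilde G\setminus G)\leq y^{-2}$ such that, with probability at least $1-Cy^{-\gamma/2}$, every cheap cover satisfies
$$
\mathcal{L}\big(([q-c_1a,q]\cap[-9,9])\setminus W\big)\leq\frac{c_1a}{2},\qquad\textnormal{where }q=q_G(y/A).
$$
\end{lemma}

\begin{proof}
Note that $y$ is as large as we wish. Set
$$
n_0=\lceil e^{y/(2A)}\rceil,\quad n_1=\lfloor e^{2y/A}\rfloor,\quad\ell=y^{\gamma-1},\quad\delta_1=y^{-1-(1-\sigma)/2},\quad h=6Ay/a.
$$
Sums over $n$ run through $n_0\leq n<n_1$, so that $\sum1/n\leq y$.

Let $t_1,t_2,\dots$ be an independent sample from $\lambda$, independent of $X$. For $G\subset B$ put
$$
M_n^G=\max\{Y(t_k):1\leq k\leq n,\ t_k\in G\},\qquad\max\emptyset=-\infty,
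$$
and let $\overline M{}_n^G$ be the nearest point of $[-10,10]$ to $M_n^G$. Then $\PP(M_n^G\leq x\mid X)=(1-F_G(x))^n$. Call $t_{n+1}$ a \emph{record} if $t_{n+1}\in G$ and $Y(t_{n+1})\geq M_n^G$. Since there are almost surely no ties,
\begin{equation}\label{record}
\PP(t_{n+1}\textnormal{ is a record})=\int_G\E\big(1-F_G(Y(t))\big)^n\,d\lambda(t)\leq\frac{1}{n+1}.
\end{equation}

\medskip
\textbf{Step 1: choice of $G$.} Let
$$
Z(G)=\Big\{t\in G:\E\big(1-F_G(Y(t))\big)^{n_0}>n_0^{-1/2}\Big\},\qquad\Phi(G)=\sum_n\frac{\E\,\overline M{}_{n+1}^G}{n+1}.
$$
Then $\lambda(Z(G))\leq n_0^{-1/2}$ by (\ref{record}), and $|\Phi|\leq10y$. Starting from $\widetilde G$, replace $G$ by $G\setminus Z(G)$ for as long as this lowers $\Phi$ by more than $1/y$. There are at most $20y^2$ steps, so the mass removed is at most $20y^2n_0^{-1/2}\leq y^{-2}$. Fix the resulting set $G$, and write $F$, $M_n$ and $Z$ for $F_G$, $M_n^G$ and $Z(G)$.

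Put $J_n=\overline M_{n+1}-\overline M_n$. Deleting a single point $t_k$ from $t_1,\dots,t_{n+1}$ lowers $\overline M_{n+1}$ for at most one $k$. If $t_k\in Z$, the decrease is at most that caused by deleting all points of $Z$. By exchangeability,
\begin{equation}\label{stable}
\E\sum_nJ_n1_Z(t_{n+1})\leq\Phi(G)-\Phi(G\setminus Z)\leq1/y.
\end{equation}

We shall use the functions
\begin{align*}
f_n(x)&=\PP\big(Y(t_{n+1})\geq M_n+x\ \big|\ t_1,\dots,t_{n+1}\big),\\
g_n(x)&=\PP\big(Y(t_{n+1})\geq M_n+x,\ M_n\leq10\ \big|\ t_1,\dots,t_{n+1}\big).
\end{align*}
For a fixed sample, both events are given by linear inequalities in $x$ and finitely many values of $Y$. Hence $f_n$ and $g_n$ are non-increasing log-concave functions of $x$.

\medskip
\textbf{Step 2: long jumps are rare.} We claim that
\begin{equation}\label{jumps}
\E\sum_nJ_n1_{\{M_{n+1}>M_n+\ell\}}\lesssim1/y.
\end{equation}
A term is at most $20$, and vanishes unless $t_{n+1}$ is a record and $M_n\leq10$. Terms with $t_{n+1}\in Z$ are controlled by (\ref{stable}). The others fall into three cases.

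\emph{Case 1:} $\PP(M_n\leq10\mid t_1,\dots,t_n)\leq1/y$. If $N$ is the first such $n$, then $N$ depends only on the sample, and these terms sum to at most $20\cdot1_{\{M_N\leq10\}}$. Their contribution is at most $20/y$.

\emph{Case 2:} $t_{n+1}\in G\setminus Z$ and $f_n(0)>n_0^{-1/4}$. Given $t_{n+1}\in G\setminus Z$, the mean of $f_n(0)$ is at most $n_0^{-1/2}$. So this case has conditional probability at most $n_0^{-1/4}$, and it is independent of $X$. Splitting according to whether $F(Y(t_{n+1}))>y/n$, the probability of a record in this case is at most
$$
e^{-y}+\frac{y}{n}\,n_0^{-1/4}.
$$
The sum over $n$ is exponentially small in $y$.

\emph{Case 3:} $t_{n+1}\in G\setminus Z$ and neither of the above holds. Let $x_0=y^{\gamma/2}$. Then $g_n(0)\leq n_0^{-1/4}$, while (\ref{tail}) gives $g_n(-x_0)\geq1/y-Ce^{-c(x_0-10)}\geq1/(2y)$. By log-concavity,
$$
g_n(\ell)\leq g_n(0)\Big(\frac{g_n(0)}{g_n(-x_0)}\Big)^{\ell/x_0}\leq f_n(0)\exp\Big(-\frac{y^{\gamma/2}}{10A}\Big).
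$$
Taking expectations and summing with (\ref{record}) completes the proof of (\ref{jumps}).

\medskip
\textbf{Step 3: a bound on the decay of $f_n$.} Condition on $t_{n+1}=t\in G$, and let $\Omega_t$ be the event in (\ref{exposed}). For every path, $M_n>q_G(y)$ has probability at most $ne^{-y}$. By Markov's inequality, outside a set of samples $(t_1,\dots,t_n)$ of probability $2ne^{-y}$, we have $M_n\leq q_G(y)$ on at least half of $\Omega_t$. For these samples $f_n(a)\geq e^{-3Ay}$. Since $\log f_n$ is concave and non-positive,
\begin{equation}\label{hazard}
f_n(x)\leq e^{h(x'-x)}f_n(x')\qquad\textnormal{for all }x\leq x'\leq a/2.
\end{equation}

\medskip
\textbf{Step 4: the records cross the interval.} We have $F(q)=e^{-y/A}$, so $\PP(M_{n_1}<q)\leq\exp(-n_1e^{-y/A})$. Next take $n=\lceil e^{y/A}\rceil$, so that $\PP(M_n\leq q\mid X)\geq1/10$. Since $hc_1a=y/(4A)$, Step 3 and (\ref{record}) give
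$$
\E F(q-c_1a)\leq10\,\E\big[1_G(t_{n+1})f_n(-c_1a)\big]\leq10\Big(\frac{e^{y/(4A)}}{n}+2ne^{-y}\Big)\lesssim e^{-3y/(4A)}.
$$
Multiplying by $n_0$ bounds $\PP(M_{n_0}>q-c_1a)$. Hence
\begin{equation}\label{cross}
\PP\big(M_{n_0}>q-c_1a\ \textnormal{ or }\ M_{n_1}<q\big)\lesssim e^{-y/(4A)}.
\end{equation}

\medskip
\textbf{Step 5: the records do not cluster.} Put $\varphi(z)=\sum_n(1-z)^n$ and define a random measure on $G$ by
$$
d\nu(t)=\varphi\big(F(Y(t))\big)\,d\lambda(t).
$$
Given $X$, the expected number of records $t_{n+1}$ in a set $D$, with $n_0\leq n<n_1$, is $\nu(D)$. Also $\nu\leq n_1\lambda$.

Let $r_*$ be the largest dyadic number not exceeding $Re^{-(1-\beta)y/4}$, let $r(t)$ be the corresponding stopping radius, and let $I_t$ be the rescaled image of $I(t,r(t))$. Since $1/r\leq y^{5/\kappa}$, we have $r_*<r$ and $r(t)/R\leq|I_t|\leq\delta_1/2$. Write
$$
m(t,\delta)=\nu\{u:Y(t)-\delta\leq Y(u)\leq Y(t)\}.
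$$
Call $t\in G$ \emph{good} if $(t,r(t))$ does not fail and $m(t,\delta)\leq(y\delta)^\sigma$ for all dyadic $\delta\in[r(t)/R,\delta_1]$. We claim that
\begin{equation}\label{good}
\ell\,\E\,\nu\{t\textnormal{ not good}\}\lesssim y^{-\gamma}.
\end{equation}

By the inductive hypothesis, the points for which $(t,r(t))$ fails have expected $\nu$-measure at most
$$
n_1r_*^\eta\leq\exp\big(2y/A-\eta(1-\beta)y/4\big).
$$
This is exponentially small, by the choice of $A$.

For $r(t)/R\leq\delta\leq e^{-y/4}$, we have $R\delta/r_*\leq2\delta^\beta$. So (\ref{light}) gives
$$
\E\,m(t,\delta)\lesssim n_1r^{-\beta}\delta^\beta.
$$
By Markov's inequality, the points violating the bound on $m(t,\delta)$ at one of these scales have expected $\nu$-measure $\lesssim n_1^2y^{5/\kappa}e^{-(\beta-\sigma)y/4}$. This too is exponentially small.

Finally, let $e^{-y/4}<\delta\leq\delta_1$. Put $z=F(Y(t))$ and $z'=F(Y(t)-\delta)$, so that $m(t,\delta)=\int_z^{z'}\varphi$. Grouping the terms of $\varphi^2$ by the larger index shows that $\varphi^2\leq-2\varphi'$. Thus $\varphi(z')\leq\varphi(z)e^{-m(t,\delta)/2}$, and
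$$
\varphi(z)\min\{1,m(t,\delta)\}\leq3\big(\varphi(z)-\varphi(z')\big).
$$
Integrating, and using Step 3 with $\delta\leq a/2$ together with (\ref{record}), we obtain
\begin{align*}
\E\int\min\{1,m(t,\delta)\}\,d\nu(t)&\leq3\sum_n\E\big[1_G(t_{n+1})(f_n(0)-f_n(\delta))\big]\\
&\leq3yh\delta+6n_1^2e^{-y}\lesssim yh\delta.
\end{align*}
Since $(y\delta)^\sigma\leq1$, it follows that $\E\,\nu\{t:m(t,\delta)>(y\delta)^\sigma\}\lesssim h(y\delta)^{1-\sigma}$. The sum over dyadic $\delta\leq\delta_1$ is $\lesssim hy^{-3\gamma}$. As $\ell h\lesssim y^{5\gamma/4}$, this proves (\ref{good}).

We also note that, for every interval $V$ with $|V|<\ell$,
\begin{equation}\label{spread}
\nu\{t\textnormal{ good}:I_t\subset V\}\lesssim(\ell/\delta_1)(y|V|)^\sigma.
\end{equation}
Indeed, if $|V|\leq\delta_1/2$, apply the bound on $m(t,\delta)$ with the dyadic $\delta\in[|V|,2|V|)$, at points of this set where $Y$ approaches its supremum. If $V$ is longer, cut it into $\lesssim\ell/\delta_1$ pieces of length at most $\delta_1/2$. For the good points with $Y(t)$ in a given piece, argue in the same way with the dyadic $\delta\in[\delta_1/2,\delta_1)$.

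\medskip
\textbf{Step 6: conclusion.} Let $\Delta$ be the sum of three functions of $X$: the conditional expectation of the sum in (\ref{jumps}), the conditional probability of the event in (\ref{cross}), and $\ell\,\nu\{t\textnormal{ not good}\}$. Then $\E\Delta\lesssim y^{-\gamma}$, so $\Delta\leq y^{-\gamma/2}$ with probability at least $1-Cy^{-\gamma/2}$. Fix such a path and a cheap cover $\{V_j\}$.

Apply Lemma \ref{enclose}, with $c=c_0/20$, to the intervals $I_t\subset[-10,10]$ with $t$ good. Each of them lies in a member of a family $\mathcal{V}=\{3V_j\}\cup\{15I_k\}$ satisfying $\sum_{V\in\mathcal{V}}|V|^\sigma\lesssim1$. Members of length at least $\ell$ must be of the form $3V_j$. Let $D$ be the set of good $t$ for which $I_t$ lies in a member of length less than $\ell$. By (\ref{spread}),
$$
\ell\,\nu(D)\lesssim\ell^2\delta_1^{-1}y^\sigma=y^{2\gamma-(1-\sigma)/2}\leq y^{-\gamma}.
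$$

Let $H=((q-c_1a,q]\cap[-9,9])\setminus W$, a set that does not depend on the sample. Outside the event in (\ref{cross}), each $x\in H$ lies in a jump $(M_n,M_{n+1}]$ with $n_0\leq n<n_1$. Suppose this jump has length at most $\ell$ and its record $t$ is good. Then $I_t\subset[-10,10]$, so $I_t\subset V$ for some $V\in\mathcal{V}$. If $|V|\geq\ell$, then $x\in3V\subset W$, which is impossible. Hence $t\in D$.

So $H$ is covered by the long jumps, together with short jumps whose records are not good or lie in $D$. Averaging over the sample, and using $\mathcal{L}(H)\leq1$ on the event in (\ref{cross}), gives
$$
\mathcal{L}(H)\leq\Delta+\ell\,\nu(D)\lesssim y^{-\gamma/2}.
$$
This is at most $c_1a/2$, because $a\geq y^{-\gamma/4}$.
\end{proof}

\subsection{From width to exposed sets}\label{coversec}
A single exposed set may account for very little of the width of $B$. We now show that the intervals supplied by Lemma \ref{window}, taken over all levels $y$, account for a fixed proportion of the relevant range.

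\begin{lemma}\label{range}
There is a deterministic Borel set $U\subset B$ with $\lambda(U)\geq3/4$ such that
$$
\PP\Big((t_0,r)\textnormal{ fails and }\esssup_UY\geq1/2\Big)\lesssim r^{2\eta},
$$
where the essential supremum is with respect to $\lambda$.
\end{lemma}

\begin{proof}
For Borel $G\subset B$, an integer $k$ and $b>0$, define the pruned set
$$
G[k,b]=\big\{t\in G:\PP(Y(t)>q_G(A^k)+b)\leq\exp(-2A^{k+1})\big\}.
$$
The discarded part $G\setminus G[k,b]$ is $(A^k,b)$-exposed. By Markov's inequality,
\begin{equation}\label{prune}
F_{G[k,b]}\big(q_G(A^k)+b\big)\leq\exp(-A^{k+1})\lambda(G)
\end{equation}
with probability at least $1-\exp(-A^{k+1})$. In particular, (\ref{prune}) implies $q_{G[k,b]}(A^{k+1})\leq q_G(A^k)+b$.

\medskip
\textbf{Step 1: construction.} Let $j_0$ be the largest integer with $A^{j_0}\leq r^{-\kappa/2}$. We construct deterministic sets $B=U_{j_0}\supset U_{j_0+1}\supset\cdots$.

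Given $U_j$, put $L=\lceil2\log_2j\rceil$. For an integer $0\leq l\leq L$, a \emph{candidate of rank $l$} is a Borel set $\widetilde G$ with
$$
\lambda(\widetilde G)\geq j^{-3(L-l+1)}
$$
that is $(A^i,2^{j-i-l})$-exposed for some integer $i\in[j-l,j]$. Remove from $U_j$ a candidate of the least possible rank, and repeat with what is left, until the remainder $D_j$ contains no candidate. At most $j^{3(L+1)}=\exp(O(\log^2j))$ candidates are removed.

Fix a value of $i$ for each of them, and put $y=A^i\geq A^{j/2}$ and $a=2^{j-i-l}\in[2^{-L},1]$. Since $j_0$ is large, Lemma \ref{window} applies. It provides $G\subset\widetilde G$ with $\lambda(\widetilde G\setminus G)\leq j^{-3}\lambda(\widetilde G)$. We call $G$ a \emph{class} of stage $j$, and write $a(G)=a$ and $q(G)=q_G(A^{i-1})$.

If some class has $a(G)\geq1/2$, we single out one such class $G_*$, stop the construction, and set $U=U_j$. Otherwise each class has $i\geq j-l+2$, and we prune it repeatedly:
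$$
G_{i-1}=G,\qquad G_{k+1}=G_k[k,2^{j-k-l+1}]\quad(i-1\leq k\leq j).
$$
By the minimality of $l$, no discarded part is a candidate of rank $l-1$. So each has measure less than $j^{-3(L-l+2)}\leq j^{-3}\lambda(\widetilde G)$. Similarly, $\lambda(D_j\setminus D_j[j,2^{-L}])<j^{-3}$. Let $U_{j+1}$ be the union of $D_j[j,2^{-L}]$ and the sets $G_{j+1}$. Then
$$
\lambda(U_j\setminus U_{j+1})\leq(L+2)j^{-3}\leq j^{-2}.
$$
If the construction never stops, set $U=\bigcap U_j$. We may assume $\sum_{j\geq j_0}j^{-2}\leq1/20$, so $\lambda(U)\geq3/4$ in either case.

\medskip
\textbf{Step 2: a likely event.} Write $Q_j=q_{U_j}(A^j)$. Consider the event that:
\begin{enumerate}[(a)]
\item the conclusion of Lemma \ref{window} holds for every class;
\item (\ref{prune}) holds for every pruning performed above;
\item $Q_{j_0}\leq1/4$;
\item $q(G_*)\geq-1$, if the construction stops.
\end{enumerate}
The probability that (a) or (b) is false is
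$$
\lesssim\sum_{j\geq j_0}\exp(O(\log^2j))A^{-\gamma j/4}\lesssim A^{-\gamma j_0/5}\lesssim r^{2\eta}.
$$
By (\ref{tail}) and Markov's inequality, (c) is false with probability at most $C\exp(r^{-\kappa/2}-cr^{-\kappa}/4)$. If (d) is false, then $Y\leq-1$ on at least half of $G_*$, which has probability at most $2r^\kappa$. It therefore suffices to show that (a)--(d) and $\esssup_UY\geq1/2$ exclude a cheap cover.

\medskip
\textbf{Step 3: covering the range.} Suppose the construction does not stop at stage $j$. The margins used in pruning a class $G$ sum to at most $8a(G)$. Apply (\ref{prune}) successively within each class, and then sum the last of these inequalities over the disjoint pieces of $U_{j+1}$. This gives
\begin{equation}\label{chain}
Q_{j+1}\leq\max\Big\{Q_j+j^{-2},\ \max_G\big(q(G)+8a(G)\big)\Big\},
\end{equation}
where $G$ runs over the classes of stage $j$. At any stage $j$, every class satisfies $q(G)\leq Q_j$.

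We claim that every $x\in(1/4,1/2)$ outside $\bigcup_j(Q_j,Q_j+j^{-2}]$ satisfies
\begin{equation}\label{near}
q(G)<x\leq q(G)+8a(G)
\end{equation}
for some class $G$. If $Q_j<x\leq Q_{j+1}$ for some $j$, this follows from (\ref{chain}). Otherwise (c) shows that $Q_j<x$ at every stage. The construction must then stop, since if it did not we would have $Q_j\geq q_U(A^j)\to\esssup_UY>x$. In this case (d) gives (\ref{near}) with $G=G_*$.

For each class arising in (\ref{near}), consider the interval
$$
[q(G)-c_1a(G),\,q(G)+8a(G)].
$$
It lies in $[-9,9]$ and has length at most $9a(G)$. Together these intervals cover a set of measure at least $1/5$, so a disjoint subfamily has total length at least $1/25$. If a cheap cover existed, then by (a) the set $W$ would occupy a proportion at least $c_1/18$ of each. Thus $\mathcal{L}(W)\geq c_1/450$, contradicting (\ref{Wsmall}).
\end{proof}

\subsection{Proof of Proposition \ref{heavy}}
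Apply Lemma \ref{range} with both choices of sign to obtain sets $U^+$ and $U^-$. Let $K\subset T$ be the support of the restriction of $\lambda$ to $U^+\cap U^-$. Then $\mu(K)\geq r^\beta/2$, so (\ref{frostman}) gives
$$
w(K)\gtrsim r^{\beta/s}=r^{-\kappa}R.
$$
By (\ref{small}), $|X(K)|>R$ with probability at least $1-Cr^\kappa$. In that case $\max_KY>1/2$ for one of the two signs. By continuity, the essential supremum of $Y$ over the corresponding set $U^\pm$ exceeds $1/2$. Hence $(t_0,r)$ fails with probability at most $C(r^\kappa+r^{2\eta})\leq r^\eta$. This completes the induction, and with it the proof of Theorem \ref{content}. $\square$

\section{Proof of Theorems \ref{main} and \ref{box}}

Multiplying $X$ by a positive constant changes none of the dimensions, so we may assume $w(T)<1/2$.

\subsection{Proof of Theorem \ref{main}}
For $0<s\leq1$ and any cover $\{U_i\}$ of $T$, Jensen's inequality gives
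$$
\E\sum_i|X(U_i)|^s\leq\sum_iw(U_i)^s.
$$
This proves the upper bound.

Now let $0<\sigma<s<s'<\min\{1,\hd^wT\}$, and apply Lemma \ref{dual} with $b_k=\Lambda2^{-ks}$, where $\Lambda\geq1$. A cover as in (ii) would satisfy
$$
\sum_iw(U_i)^{s'}\leq\frac{C}{\Lambda}\sum_{k\geq1}k^32^{-k(s'-s)}.
$$
This is impossible for large $\Lambda$, since $s'<\hd^wT$. So (i) holds, and gives a probability measure with $\mu(U)\leq2\Lambda w(U)^s$ for all Borel $U$. Theorem \ref{content}, applied to a multiple of $X$, shows that $\HC(X(T))>0$ almost surely. Letting $\sigma$ increase to $\min\{1,\hd^wT\}$ along a sequence finishes the proof. $\square$

\subsection{Proof of Theorem \ref{box}}
Let $\delta=2^{-n}$, and let $N_\delta$ be the least number of intervals of length $\delta$ that cover $X(T)$. Covering each $X(U_i)$ separately shows that $\E N_\delta\leq S_\delta(T)$. By the Borel--Cantelli lemma, almost surely
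\begin{equation}\label{boxupper}
N_\delta\leq n^2S_\delta(T)\qquad\textnormal{for all large }n.
\end{equation}

Note that $1\leq S_\delta(T)\leq2^n$. Put $m=S_\delta(T)/(C_0n^4)$, where $C_0$ is a large absolute constant. Apply Lemma \ref{dual} with $b_k=2^{n-k}/m$ for $k\leq n$ and $b_k=\infty$ otherwise. A cover as in (ii) would give
$$
S_\delta(T)\leq\sum_{k=1}^n2k^2m2^{k-n}\big(1+Cn2^{n-k}\big)<C_0n^4m,
$$
which is false. So there is a probability measure with $\mu(U)\leq2(w(U)+\delta)/(\delta m)$ for all Borel $U$.

Consider the log-concave process $X'(t,x)=X(t)+x$ on $T'=T\times[0,\delta]$, with width function $w'$. Let $\mu'$ be the product of $\mu$ and the uniform distribution on $[0,\delta]$. If $U\subset T'$ is closed, its projection to $T$ has width at most $w'(U)+\delta$, and each of its fibres has diameter at most $w'(U)$. Hence
$$
\mu'(U)\leq\frac{2(w'(U)+2\delta)}{\delta m}\min\Big\{1,\frac{w'(U)}{\delta}\Big\}\leq\frac{6w'(U)}{\delta m}.
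$$
Taking closures does not change widths, so this holds for all Borel $U$.

Fix $0<\sigma<1$ and apply Theorem \ref{content} to $6X'/(\delta m)$, with $s=1$ and $\varepsilon=n^{-2/\tau}$. By the Borel--Cantelli lemma, almost surely
$$
N_\delta(2\delta)^\sigma\geq\HC(X'(T'))\geq n^{-2/\tau}(\delta m/6)^\sigma\qquad\textnormal{for all large }n.
$$
Together with (\ref{boxupper}), and letting $\sigma\to1$, this gives $\log N_\delta-\log S_\delta(T)=o(n)$ almost surely. Both quantities are monotone in $\delta$, so the formulae for the box dimensions follow.

The upper bound for packing dimension follows by applying the formula for $\ubd$ to the pieces of a countable cover. For the lower bound, let $s<\pd^wT$. Let $O$ be the union of all open sets that can be covered by countably many compact sets $T_i$ with $\ubd^wT_i\leq s$. Then $O$ itself has such a cover, so the compact set $K=T\setminus O$ is non-empty. Moreover, $\ubd^w(K\cap\overline V)>s$ for every open $V$ meeting $K$, as otherwise $V\subset O$.

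Almost surely, $\ubd X(K\cap\overline V)>s$ for all such $V$ in a countable base. By continuity, every non-empty relatively open subset of $X(K)$ then has upper box dimension greater than $s$. By Baire's theorem, any countable cover of $X(K)$ by closed sets has a member containing such a subset. Hence $\pd X(T)\geq s$ almost surely. $\square$

\section{Proof of Corollaries \ref{compare} and \ref{example} and Proposition \ref{counter}}\label{corsec}

\subsection{Proof of Corollary \ref{compare}}
The width of a set is the supremum of the widths of its finite subsets. So the hypothesis extends to all $U$, and Theorems \ref{main} and \ref{box} give the first claim. If $X$ is symmetric, then $X+f$ and $X-f$ have the same widths. The second claim follows from $2|X(U)|\leq|(X+f)(U)|+|(X-f)(U)|$. $\square$

\subsection{Proof of Corollary \ref{example}}
Put $\alpha=2-1/p$; implied constants may now depend on $p$. For $N\geq2$ independent copies of $\xi_v$, both the expected largest modulus and the expected diameter are comparable to $(\log N)^{1/p}$. Also, $\log P_k$ is comparable to $P_{k-1}$. So the $k$th term of (\ref{series}) has expected supremum norm $\lesssim P_{k-1}^{-\alpha}$. The series therefore converges uniformly, and its sum is log-concave as a limit of linear images of log-concave vectors. Each cylinder of level $k-1$ has width $\lesssim P_{k-1}^{-\alpha}$, so $\hd^wT\leq1/\alpha$.

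Let $\mu$ be the uniform measure on $T$, let $U$ be closed with $m=\mu(U)>0$, and choose $k$ with
$$
P_k^{-1/4}<m\leq P_{k-1}^{-1/4}.
$$
The terms of (\ref{series}) are independent and centred. By Jensen's inequality, $w(U)$ is at least the expected oscillation over $U$ of any single term. Now $U$ meets at least $P_k^{3/4}$ cylinders of level $k$, so $w(U)\gtrsim P_{k-1}^{-\alpha}$. If $m\leq1/P_{k-1}$, this gives $w(U)\gtrsim m^\alpha$. Otherwise $k\geq2$ and $U$ meets two cylinders of level $k-1$, so
$$
w(U)\gtrsim P_{k-2}^{-2}\gtrsim P_{k-1}^{-1/4}\geq m^\alpha.
$$
Thus $\mu(U)\lesssim w(U)^{1/\alpha}$, whence $\hd^wT=1/\alpha$. The result follows from Theorem \ref{main}. $\square$

\subsection{Proof of Proposition \ref{counter}}
The coefficients are uniformly sub-Gaussian and have uniformly bounded densities. Among any $P_k^{3/4}$ coefficients of level $k$, at least $P_k^{1/4}/2$ are Gaussian with probability tending to one. So the estimates of the preceding proof hold with $\alpha=3/2$. Hence the series converges uniformly and $\hd^wT=2/3$.

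Let $\theta_k$ be the supremum norm of the sum of the terms of (\ref{series}) beyond the $k$th, so that $\E\theta_k\lesssim P_k^{-3/2}$. The points with a uniform coefficient at level $k$ are mapped into $P_{k-1}$ intervals of length $2P_{k-1}^{-2}+2\theta_k$. Each remaining cylinder of level $k$ is mapped into an interval of length $2\theta_k$. The number of these cylinders has mean $P_k^{1/2}$ and is independent of $\theta_k$. For $1/2<\sigma<1$, we conclude that
$$
\E\,\HC(X(T))\lesssim P_{k-1}^{1-2\sigma}+P_k^{(1-3\sigma)/2}\to0
$$
as $k\to\infty$. So $\hd X(T)\leq1/2$ almost surely. $\square$

\end{document}
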